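# The Cauchy problem for gradient flows of Hitchin's volume functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove short-time existence and uniqueness for the Hitchin gradient flow on every closed symplectic six-manifold, for all admissible initial data. This solves a problem of Fei and Phong. Almost integrable data converge exponentially to a Kähler structure. For generic data, the dual Ricci flow of Fei and Phong has a solution if and only if $\min|\varphi_0|>1$. In dimension seven, the Laplacian coflow has no solution, even locally, for a generic coclosed $G_2$-structure.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic 6-manifold, and let $\Lambda$ be contraction with $\omega$. A primitive positive 3-form $\varphi$ determines a compatible almost complex structure $J$, a metric $g$, and a form $\hat\varphi=*\varphi$ (see §2). Put $u=\log|\varphi|^2$. For a smooth function $f$ on an open interval $\mathcal I$, consider

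$$\partial_t\varphi=d\Lambda d\big(f(u)\hat\varphi\big),\qquad \varphi(0)=\varphi_0\in\mathcal P. \tag{1}$$

Here $\mathcal P$ is the space of smooth closed sections of $\Lambda^3_+$, the bundle of primitive positive forms with $u\in\mathcal I$. Solutions are always smooth up to $t=0$. Spaces of forms carry the $C^\infty$ topology.

### Previous results

* For $f=e^u$, equation (1) is the **Type IIA flow**. Fei, Phong, Picard and Zhang proved short-time existence [FPPZ1] and stability near Ricci-flat structures [FPPZ2]. Existence also holds for $f=|\varphi|^\epsilon$ with $\epsilon>0$ [P, §3.4].

* For $f=1$, it is the **Hitchin gradient flow** $\partial_t\varphi=dd^*\varphi$ of Fei and Phong [FP]. This is the gradient flow of Hitchin's functional $\frac12\int\varphi\wedge\hat\varphi$, and the six-dimensional counterpart of Bryant's Laplacian flow. Fei and Phong found locally homogeneous solutions. They also showed that the symbol has an extra zero eigenvalue, which defeats the method of [FPPZ1], and left general short-time existence open. Phong [P, §3.4] suggested that it might require a stability condition.

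* For $f=u$, it is the **dual Ricci flow**, the T-dual of the Kähler–Ricci flow. Its Cauchy problem was also left open in [FP, P].

In dimension seven, the gradient flow of Hitchin's functional on closed 3-forms is well posed [BX]. On closed 4-forms it is the **Laplacian coflow** $\partial_t\psi=dd^*\psi$, introduced with the opposite sign in [KMT]. Grigorian [G1] showed that its symbol is indefinite and proved existence for a modified flow. Many symmetric solutions of the unmodified flow are known [G2]. Its well-posedness is recorded as open in the historical survey in [DGK], and again in November 2026 in [DP, §4.5].

### New results

**Theorem A.** *Suppose $f>0$ and $f'\ge0$ on $\mathcal I$. Then (1) has a unique short-time solution for every $\varphi_0\in\mathcal P$. The solution continues as long as it stays in a compact subset of $\Lambda^3_+$ and is bounded in $C^2$.*

*In particular, the Hitchin gradient flow always exists. The flows with $f=|\varphi|^\epsilon$, $0<\epsilon\le1$, exist on a common time interval and converge smoothly to it as $\epsilon\to0$.*

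Thus no stability condition is needed. The last assertion is contrary to the expectation in [FP, §5].

**Theorem B.** *Let $f=1$. For every compact $K\subset\Lambda^3_+$ and every $L$ there is $\epsilon>0$ with the following property. Suppose $\varphi_0\in\mathcal P$ takes values in $K$, $\|\varphi_0\|_{H^9}\le L$ and $\|d\hat\varphi_0\|_{L^2}\le\epsilon$. Then the flow exists for all time and converges exponentially, in every $C^k$, to some $\varphi_\infty\in[\varphi_0]$ with $d\hat\varphi_\infty=0$. Hence $(M,\omega,J_\infty)$ is Kähler with trivial canonical bundle.*

This applies near every critical point, whether or not it is Ricci-flat.

**Theorem C.** *Let $f$ be arbitrary. For $\varphi_0$ outside a meagre subset of $\mathcal P$, equation (1) has no solution, even locally, near any point where $f(u_0)$ and $f'(u_0)$ are nonzero and not both positive.*

*In particular, outside a meagre set of data, the dual Ricci flow has a short-time solution if and only if $\min|\varphi_0|>1$.*

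**Theorem D.** *Let $M^7$ be closed and oriented, and let $\nu=\pm1$. Consider the closed positive 4-forms $\psi_0$ for which*

$$\partial_t\psi=\nu\,dd^*\psi,\qquad\psi(0)=\psi_0 \tag{2}$$

*has a solution on $W\times[0,t_0)$ for some nonempty open set $W$ and some $t_0>0$. They form a meagre set in the space of closed positive 4-forms, and also in each cohomology class.*

Every closed spin 7-manifold carries closed positive 4-forms [CN]. By Baire's theorem, each of them has arbitrarily small exact perturbations from which the coflow cannot be started. Theorems C and D do not classify the exceptional data.

### Method

Dwivedi, Gianniotis and Karigiannis [DGK] split the velocity of a flow and the derivative of the torsion into irreducible components. They then use Bianchi identities to decide which components really have second order. Their aim is to find flows to which DeTurck's trick applies. We use the same idea where that trick fails.

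For the Hitchin flow, the two zero eigenvalues are detected by the two scalar components of a primitive 3-form. Two identities show that these components of the velocity have lower order. This gives an energy estimate with no gauge fixing. Catino and Mantegazza [CM] recently treated a similar degeneracy of the Schouten flow by a different method, adjoining an extra unknown.

For Theorems C and D, the Bianchi identities give a triangular system of forward and backward heat equations. A solution then forces an impossible gain of regularity on the data. This way of proving nonexistence goes back to Hadamard; see [M].

## 2. Two identities

A 3-form $\varphi$ is *primitive* if $\omega\wedge\varphi=0$. It is also *positive* if in some coframe

$$\omega=e^{12}+e^{34}+e^{56},\qquad \varphi+i\hat\varphi=\tfrac12e^{u/2}(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).$$

This is an open condition on primitive forms. The coframe is orthonormal for $g$, and $g,J,u,\hat\varphi$ are smooth pointwise functions of $\varphi$. The volume form $\mathrm{vol}=\omega^3/6$ does not depend on $\varphi$.

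The map $\varphi\mapsto\hat\varphi$ is defined on an open set of all 3-forms and commutes with orientation-preserving diffeomorphisms [H]. Let $\mathcal J$ be its derivative. For primitive $\chi$, put $a=e^{-u}\langle\chi,\varphi\rangle$ and $b=e^{-u}\langle\chi,\hat\varphi\rangle$. Then ([H]; [FP, §3])

$$\mathcal J\chi=-*\chi+2a\hat\varphi-2b\varphi,\qquad Du(\chi)=2a. \tag{3}$$

For every vector $V$,

$$\omega\wedge\iota_V\varphi=V^\flat\wedge\hat\varphi,\qquad \iota_V\varphi\wedge\varphi=\tfrac14e^uV^\flat\wedge\omega^2,\qquad \iota_V\varphi\wedge\hat\varphi=\tfrac12e^u\iota_V\mathrm{vol}. \tag{4}$$

By $SU(3)$-invariance it suffices to check these for $V=e_1$, which is immediate.

If $\gamma$ is a primitive 3-form, then $\beta=\Lambda d\gamma$ is primitive and is the unique 2-form with $\omega\wedge\beta=d\gamma$. Hence $\omega\wedge d\beta=0$, so $d\Lambda d\gamma$ is exact and primitive.

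Now let $\varphi\in\mathcal P$, and put

$$\eta=d\hat\varphi,\quad \sigma=\Lambda\eta,\quad \tau=\Lambda d(f\hat\varphi),\quad F=d\tau,\quad p=e^uf'(u),\quad Z=p\nabla u.$$

The form $d(\varphi+i\hat\varphi)=i\eta$ has type $(3,1)+(2,2)$. Since $\eta$ is real, it has type $(2,2)$. So $\sigma$ is primitive of type $(1,1)$. Let $\pi$ be the orthogonal projection onto $(1,1)$-forms. By (4),

$$\tau=f\sigma+e^{-u}\iota_Z\varphi,\qquad \pi\tau=f\sigma,\qquad \eta=\omega\wedge\sigma=-*\sigma. \tag{5}$$

**Lemma 1.** *For every $\varphi\in\mathcal P$,*

$$F\wedge\varphi=0,\qquad F\wedge\hat\varphi=\big(\tfrac12\operatorname{div}Z+f|\sigma|^2\big)\mathrm{vol}.$$

*Proof.* By type, $\sigma\wedge\varphi=\sigma\wedge\hat\varphi=0$. Thus $\tau\wedge\varphi=\frac14p(u)\,du\wedge\omega^2$, which is closed. This gives the first identity. Also $\tau\wedge\hat\varphi=\frac12\iota_Z\mathrm{vol}$. Apply $d$ and use $-\tau\wedge\eta=f|\sigma|^2\mathrm{vol}$. ∎

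For $f=e^u$ and $f=1$, the second identity recovers the evolution of $u$ found in [FPPZ1, FP]. Taking $f=1$ in Lemma 1 and using (3), we also get

$$\mathcal Jd\sigma=-*d\sigma+2e^{-u}|\sigma|^2\hat\varphi=-d^*\eta+2e^{-u}|\eta|^2\hat\varphi. \tag{6}$$

## 3. Existence and uniqueness

In this section $f>0$ and $f'\ge0$.

### 3.1 Notation

Choose Hamiltonian vector fields $X_1,\dots,X_n$ spanning every tangent space. For example, take as Hamiltonians the coordinates of an embedding $M\subset\mathbb R^n$. For a word $I=(i_1,\dots,i_j)$ and a tensor $\alpha$, write

$$\alpha_I=\mathcal L_{X_{i_1}}\cdots\mathcal L_{X_{i_j}}\alpha.$$

This operation commutes with $d$, $\omega\wedge$, $\Lambda$ and $\operatorname{div}$.

Let $\|\cdot\|_k$ be the $H^k$ norm of a fixed background metric. Then $\sum_{|I|\le k}\|\alpha_I\|_0^2$ is equivalent to $\|\alpha\|_k^2$. Pointwise inner products and $*$ refer to $g=g_\varphi$. Set

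$$E_k=\sum_{|I|\le k}\int|\varphi_I|^2.$$

Fix $k\ge3$, a compact set $K\subset\Lambda^3_+$ and a number $L$. Assume that $\varphi\in\mathcal P$ takes values in $K$ and that $\|\varphi\|_{C^2}\le L$. Constants $c,C>0$ depend only on $k,K,L,f$ and the fixed background data. Put

$$N=\|\varphi\|_k\ge c,\qquad S=\|\tau\|_k,\qquad s=\|\tau\|_{C^1}\le C.$$

Write $O_j(r)$ for a tensor whose $H^j$ norm is at most $Cr$.

We use the Gagliardo–Nirenberg–Moser inequalities [T, Ch. 13, §3]. Applied to the second derivatives of $\varphi$, they show that a product of derivatives of $\varphi$, each of order at most $k$ and of total order at most $k+2$, is $O_0(N)$. In particular $\|\tau\|_{k-1}+\|Z\|_{k-1}\le CN$. For a smooth pointwise function $G=G(\varphi)$ and $|I|\le k$, they also give

$$G_I=DG(\varphi)\varphi_I+O_1(N), \tag{7}$$

$$(G\cdot\alpha)_I=G\cdot\alpha_I+O_0\big(\|\alpha\|_{k-1}+\|\alpha\|_{C^0}N\big). \tag{8}$$

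### 3.2 The energy estimate

**Proposition 2.** *Under these assumptions,*

$$\sum_{|I|\le k}\int\langle F_I,\varphi_I\rangle\le C\|\varphi\|_k^2. \tag{9}$$

*If $\tilde\varphi$ satisfies the same assumptions, then*

$$\int\langle F(\tilde\varphi)-F(\varphi),\tilde\varphi-\varphi\rangle\le C\|\tilde\varphi-\varphi\|_0^2. \tag{10}$$

*Proof.* The form $\varphi_I$ is primitive, so (3) and (7) give

$$*\varphi_I=-\hat\varphi_I+u_I\hat\varphi-2b\varphi+R,\qquad b=O_0(N),\quad R=O_1(N).$$

We wedge $F_I=d\tau_I$ with each of the four terms and integrate.

*First term.* By (5) and (8), $\eta_I=-f^{-1}*\pi(\tau_I)+O_0(N)$. By Stokes' theorem,

$$-\int d\tau_I\wedge\hat\varphi_I=\int\tau_I\wedge\eta_I\le-\int f^{-1}|\pi(\tau_I)|^2+CSN.$$

*Second and third terms.* We have $\|F\|_{k-1}\le CS$ and $\|F\|_{C^0}\le Cs$. The function $f|\sigma|^2=f^{-1}|\pi\tau|^2$ has $H^k$ norm at most $C(S+sN)$. Differentiating Lemma 1 and using (8) therefore gives

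$$F_I\wedge\hat\varphi=\tfrac12(\operatorname{div}Z_I)\,\mathrm{vol}+O_0(S+sN),\qquad F_I\wedge\varphi=O_0(S+sN).$$

These are multiplied by $u_I$ and $-2b$, both of which are $O_0(N)$.

*Fourth term.* We have $|\int d\tau_I\wedge R|=|\int\tau_I\wedge dR|\le CSN$.

Adding the four contributions,

$$\int\langle F_I,\varphi_I\rangle\le-\int f^{-1}|\pi(\tau_I)|^2-\frac12\int du_I(Z_I)+C(SN+sN^2). \tag{11}$$

It remains to treat $Z=G\,du$, where $G=p\,g^{-1}$. Since $p$ is a smooth nonnegative function of $u$, Glaeser's inequality gives $|p'|\le C\sqrt p$ on compact subintervals of $\mathcal I$. So $G$ and its first derivatives, in the base and fibre variables, are bounded by $C\sqrt p$.

Expand $Z_I-G\,du_I$ by the Leibniz and chain rules. Every term containing a $k$-th derivative of $\varphi$ has $G$ or a first derivative of $G$ as a factor. The other terms are $O_1(N)$. Hence

$$Z_I=p\nabla u_I+\sqrt p\;O_0(N)+O_1(N). \tag{12}$$

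Use Young's inequality on the middle term, and integrate the last term by parts against $du_I$. This gives

$$-\int du_I(Z_I)\le-\frac12\int p|du_I|^2+CN^2.$$

By (5) and (8), $(1-\pi)(\tau_I)=e^{-u}\iota_{Z_I}\varphi+O_0(N)$. Together with (12), this yields

$$S^2\le C\sum_{|I|\le k}\int\big(|\pi(\tau_I)|^2+p|du_I|^2\big)+CN^2.$$

The sum of (11) over $I$ is therefore at most $-cS^2+CSN+CN^2\le CN^2$. This proves (9).

For (10), replace $\alpha_I$ throughout by $\delta\alpha=\alpha(\tilde\varphi)-\alpha(\varphi)$. Take $N=\|\delta\varphi\|_0$, $S=\|\delta\tau\|_0$ and $s=1$. The operation $\delta$ also commutes with $d$, $\omega\wedge$ and $\operatorname{div}$. The three expansions used above remain valid:

* Formula (7) holds because the Taylor remainder is quadratic in $\delta\varphi$, which is bounded in $C^1$.
* In place of (8) we have $\delta(G\cdot\alpha)=G\cdot\delta\alpha+O_0(N)$ for bounded $\alpha$. The tensors $\tau$, $F$ and $Z$ are bounded.
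* Formula (12) follows from $\delta Z=G\,d(\delta u)+(\delta G)\,d\tilde u$ and (7).

The same computation now proves (10). ∎

### 3.3 Proof of Theorem A

Let $P=\sum_j\mathcal L_{X_j}^2$. This operator is elliptic with scalar symbol, commutes with $d$, and preserves primitive forms. For $0<\varepsilon\le1$, consider

$$\partial_t\varphi=d\Lambda d(f(u)\hat\varphi)-\varepsilon P^2\varphi,\qquad\varphi(0)=\varphi_0,$$

on the vector bundle of primitive 3-forms. This is a semilinear, strictly parabolic system of order four. It has a short-time solution, which continues while its values stay in a compact subset of $\Lambda^3_+$ and its derivatives stay bounded. Since $\partial_t\,d\varphi=-\varepsilon P^2d\varphi$, the solution is closed. So Proposition 2 applies to it.

Choose a compact neighbourhood $K$ of the image of $\varphi_0$, and let $L=\|\varphi_0\|_{C^4}+1$. Work on a time interval where $\varphi$ takes values in $K$ and $\|\varphi\|_{C^4}\le L$. There $|\partial_tg|\le C$.

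The difference $(P^2\varphi)_I-P^2\varphi_I$ is a fixed linear operator of order at most $k+3$ applied to $\varphi$. Integrate by parts at most twice, then use the elliptic estimate for $P$ and interpolation:

$$\sum_{|I|\le k}\int\langle(P^2\varphi)_I,\varphi_I\rangle\ge c\|\varphi\|_{k+2}^2-C\|\varphi\|_{k+2}\|\varphi\|_{k+1}\ge-C\|\varphi\|_k^2.$$

With (9), this gives $E_k'\le C_kE_k$ for every $k\ge3$, uniformly in $\varepsilon$.

In particular, $\partial_t\varphi$ is uniformly bounded in $C^4$ for $t\le1$. The conditions involving $K$ and $L$ therefore persist on an interval $[0,t_0]$ independent of $\varepsilon$. On it, all space and time derivatives are uniformly bounded. As $\varepsilon\to0$, a subsequence converges smoothly to a solution of (1).

Uniqueness follows from (10) and Gronwall's inequality applied to $\int|\tilde\varphi-\varphi|^2$.

When $\varepsilon=0$, a $C^2$ bound already controls $\partial_tg$. The inequality $E_k'\le C_kE_k$ then proves the continuation criterion.

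Finally, the constants depend on $f$ only through a positive lower bound and bounds for its derivatives on a compact interval. They are therefore uniform for $f=e^{\epsilon u/2}$ with $0\le\epsilon\le1$. Compactness and uniqueness give the last assertion. ∎

## 4. Proof of Theorem B

Here $\tau=\sigma$, $Z=0$ and $s=\|\sigma\|_{C^1}$. Choose a compact neighbourhood $K'$ of $K$, and choose $L'$, depending only on $L$, with $\|\varphi_0\|_{C^2}\le L'-1$. In Steps 1 and 2 we assume that $\varphi$ takes values in $K'$ and that $\|\varphi\|_{C^2}\le L'$. Then $|\partial_tg|\le Cs$.

**Step 1: decay in $L^2$.** We have $\int|\sigma|^2=-\int\omega\wedge\sigma^2$ and $\omega\wedge\partial_t\sigma=d\mathcal Jd\sigma$. By (6) and Lemma 1,

$$\frac d{dt}\int|\sigma|^2=2\int d\sigma\wedge\mathcal Jd\sigma=-2\int|d\sigma|^2+4\int e^{-u}|\sigma|^4.$$

Since $\eta$ is exact, Hodge theory for the background metric gives $\eta=d\beta$ with $\|\beta\|_0\le C\|\sigma\|_0$. Then $\int|\sigma|^2=\int d\sigma\wedge\beta$, so $\|\sigma\|_0\le C\|d\sigma\|_0$. Hence there are $s_0\in(0,1]$ and $\mu>0$ such that, as long as $s\le s_0$,

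$$\|\sigma(t)\|_0\le C\epsilon e^{-8\mu t}. \tag{13}$$

**Step 2: uniform bounds.** By (11),

$$E_k'\le C\|\sigma\|_kE_k^{1/2}+CsE_k. \tag{14}$$

Let $Y_k=\sum_{|I|\le k-1}\int|\eta_I|^2$. For $|I|\le k-1$, formula (6) and the Moser inequalities give

$$\partial_t\eta_I=d\Big(-d^*\eta_I+O_0\big(\|\sigma\|_{k-1}+s\|\varphi\|_k\big)\Big).$$

Since $d\eta_I=0$, the Weitzenböck formula gives $\|\eta_I\|_1\le C(\|d^*\eta_I\|_0+\|\eta_I\|_0)$. Therefore

$$Y_k'\le-c\|\sigma\|_k^2+C\|\sigma\|_{k-1}^2+Cs^2E_k.$$

Interpolate the middle term and use $\|\sigma\|_0^2\le Cs^2E_k$. After decreasing $c$,

$$Y_k'\le-c\|\sigma\|_k^2+Cs^2E_k. \tag{15}$$

Suppose now that $s\le s_0e^{-\mu t}$. Choose $\mu_k\in(0,\mu]$ so small that $\mu_kY_k\le\frac c2\|\sigma\|_k^2$. Put $Q_k=E_k+e^{\mu_kt}Y_k$. By (14) and (15),

$$Q_k'\le-\tfrac c2e^{\mu_kt}\|\sigma\|_k^2+C\|\sigma\|_kE_k^{1/2}+C(s+e^{\mu_kt}s^2)E_k\le Ce^{-\mu_kt}Q_k.$$

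Consequently

$$\|\varphi(t)\|_k\le C_k\|\varphi_0\|_k, \tag{16}$$

with $C_k$ independent of $t$.

**Step 3: continuity argument.** Consider the maximal interval on which $\varphi$ takes values in $K'$, $\|\varphi\|_{C^2}\le L'$, and $s\le s_0e^{-\mu t}$. There (16) gives $\|\sigma\|_8\le C$. By (13),

$$\|\sigma\|_{C^3}\le C\|\sigma\|_7\le C\|\sigma\|_0^{1/8}\|\sigma\|_8^{7/8}\le C\epsilon^{1/8}e^{-\mu t}.$$

The same bound holds at $t=0$ by hypothesis, so the interval is nontrivial for small $\epsilon$. Integrating $\partial_t\varphi=d\sigma$ gives $\|\varphi(t)-\varphi_0\|_{C^2}\le C\epsilon^{1/8}$.

For small $\epsilon$, all three conditions thus hold with a uniform margin. By Theorem A, the interval is $[0,\infty)$. Interpolation between (13) and (16) shows that $\sigma$ decays exponentially in every $H^k$.

Hence $\varphi(t)=\varphi_0+d\int_0^t\sigma$ converges as claimed, and $d(\varphi_\infty+i\hat\varphi_\infty)=0$. A closed nowhere vanishing $(3,0)$-form makes $J_\infty$ integrable [H]. ∎

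## 5. Generic nonexistence

We prove Theorems C and D together. Let $\Phi$ denote the closed form $\varphi$ in dimension six, and the closed form $\psi$ in dimension seven. In the second case, let $\phi=*\psi$, let $T$ be the torsion 2-tensor, and let $\theta=\operatorname{tr}T$. Define

$$A=(A_1,A_2)=(du,\eta)\ \text{ in dimension six},\qquad A=(\theta,T)\ \text{ in dimension seven}.$$

Write $\Delta=g^{ij}\nabla_i\nabla_j$ for the Laplacian of the Levi-Civita connection.

We say that $\nabla^jA_i$ has *order* $j+1$ and that $\nabla^j\mathrm{Rm}$ has *order* $j+2$. Let $\mathcal O_0$ denote any tensor whose components in all adapted frames are fixed constants or, in dimension six, fixed smooth functions of $u$. Let $\mathcal O_r$ denote any fixed polynomial, with coefficients $\mathcal O_0$, in the tensors of order at most $r$.

The intrinsic torsion is linear in $A$. In dimension six this holds because it is determined linearly by the exterior derivatives of $\omega$, $e^{-u/2}\varphi$ and $e^{-u/2}\hat\varphi$ [CS]. Thus $\nabla\mathcal O_r=\mathcal O_{r+1}$.

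### 5.1 A triangular system

**Dimension six.** By (3) and Lemma 1, $\partial_tu=f'\Delta u+\mathcal O_1$.

Put $V=f'\nabla u$. By (5), $F=f\,d\sigma+df\wedge\sigma+\mathcal L_V\varphi$. Diffeomorphism invariance gives

$$\mathcal J\mathcal L_V\varphi=\mathcal L_V\hat\varphi=d\iota_V\hat\varphi+\iota_V\eta.$$

By (6), $\partial_t\hat\varphi=-f\,d^*\eta+d\iota_V\hat\varphi+\mathcal O_1$. Apply $d$ to the equations for $u$ and $\hat\varphi$, and use $d\eta=0$ and the Weitzenböck formula:

$$(\partial_t-f'\Delta)\,du=\mathcal O_2,\qquad(\partial_t-f\Delta)\,\eta=\mathcal O_2. \tag{17}$$

**Dimension seven.** We use three facts from [DGK, §§2.8, 2.9, 3.1, 5.1]; see also [G2, §4].

1. Every variation of $\psi$ is uniquely $h\diamond\psi-w\wedge\phi$, where $h$ is symmetric and $\diamond$ is the derivation action. It induces $\dot g=2h$ and $\dot T_{pq}=\nabla_ah_{bp}\phi_{abq}+\nabla_pw_q$, up to terms bilinear in $T$ and $(h,w)$.
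2. The $G_2$-Bianchi identity is $\nabla_iT_{pq}-\nabla_pT_{iq}=\frac12R_{ipab}\phi_{abq}+\mathcal O_1$.
3. If $d\psi=0$, then $T$ is symmetric and $\operatorname{div}T=d\theta$. The variation $dd^*\psi$ has $h=-\mathrm{Ric}+\mathcal O_1$ and $w=-d\theta$.

The divergence of the identity in fact 2, together with the contracted second Bianchi identity, gives

$$-\nabla_aR_{bp}\phi_{abq}=\Delta T_{pq}-\nabla_p\nabla_q\theta+\mathcal O_2.$$

So along (2),

$$(\partial_t+\nu\Delta)\theta=\mathcal O_2,\qquad(\partial_t-\nu\Delta)T=-2\nu\nabla^2\theta+\mathcal O_2. \tag{18}$$

The second equation appears in [G2, §4], and the first is its trace. Since $\partial_tg=-2\nu\,\mathrm{Ric}+\mathcal O_1$, the usual Ricci flow computation also gives

$$(\partial_t-\nu\Delta)\mathrm{Rm}=\mathcal O_3. \tag{19}$$

**Curvature in both dimensions.** The Ricci tensor of a $G_2$- or $SU(3)$-structure is linear in the derivative of the intrinsic torsion, up to terms quadratic in the torsion [DGK, §5.1; BV]. Thus $\mathrm{Ric}=\mathcal O_0\cdot\nabla A+\mathcal O_1$. The tensor $\partial_tg$ has the same form.

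Up to terms $\mathcal O_2$, the tensor $\partial_t\mathrm{Rm}$ is linear in $\nabla^2\partial_tg$. By the second Bianchi identity, $\Delta\mathrm{Rm}$ is likewise linear in $\nabla^2\mathrm{Ric}$. In both dimensions we therefore have

$$\begin{aligned}(\partial_t-\alpha_1\Delta)A_1&=\mathcal O_2,\\(\partial_t-\alpha_2\Delta)A_2&=\mathcal O_0\cdot\nabla^2A_1+\mathcal O_2,\\(\partial_t-\Delta)\mathrm{Rm}&=\mathcal O_0\cdot\nabla^3A+\mathcal O_3.\end{aligned} \tag{20}$$

Here $(\alpha_1,\alpha_2)$ is $(f',f)$ in dimension six and $(-\nu,\nu)$ in dimension seven.

By (17)–(19), in each case there is also a tensor $B$ of order $r$ with

$$(\partial_t-\alpha\Delta)B=\mathcal O_{r+1},\qquad\alpha<0. \tag{21}$$

| Case | $B$ | $r$ | $\alpha$ |
|---|---|---|---|
| (1), where $f'<0$ | $du$ | 1 | $f'$ |
| (1), where $f<0$ | $\eta$ | 1 | $f$ |
| (2), $\nu=1$ | $\theta$ | 1 | $-1$ |
| (2), $\nu=-1$ | $\mathrm{Rm}$ | 2 | $-1$ |

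These equations can be differentiated. If $H$ has order $j\ge1$, then $[\partial_t-\alpha\Delta,\nabla]H$ consists of terms $\nabla\partial_tg\cdot H$, $d\alpha\otimes\Delta H$, $\nabla\mathrm{Rm}\cdot H$ and $\mathrm{Rm}\cdot\nabla H$. All of them are $\mathcal O_{j+2}$. The same holds for each operator in (20).

### 5.2 A solution forces a gain of one derivative

Fix a row of the table, a coordinate ball $U$, and an exhaustion of the relevant bundle of positive forms by compact sets $K_m$.

Let $\mathcal C(U,m)$ be the set of initial data on $M$ that admit a solution on $\overline U\times[0,1/m]$ with the following properties:

* it takes values in $K_m$, and its space-time $C^{10}$ norm is at most $m$;
* $|\alpha_1|\ge1/m$, $|\alpha_2|\ge1/m$ and $\alpha\le-1/m$.

**Lemma 3.** *Let $k\ge5$. If $\Phi_0\in\mathcal C(U,m)$ and $\|\Phi_0\|_{C^{k,1/2}}\le L$, then*

$$\sup_{\frac12U}\big|\nabla^{k+1-r}B(\Phi_0)\big|\le C(U,m,k,L).$$

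The left side involves $k+1$ derivatives of $\Phi_0$.

*Proof.* We use the local Schauder estimates [LSU, Ch. IV, §10] for scalar equations $\partial_tv-a\,g^{ij}\partial_i\partial_jv=q$, where $|a|\ge1/m$ and the coefficients have bounded Hölder norms. We work on cylinders $U'\times[0,t']$ with $U'\Subset U$ and $t'<1/m$.

Suppose $v$ and $q$ are bounded in the parabolic Hölder space $C^{1/2,1/4}$ on all such cylinders. Then so are $\partial v$ and $\partial^2v$, in either of two situations:

* $a>0$, and $v(\cdot,0)$ is bounded in $C^{2,1/2}$;
* $a<0$, with **no assumption on $v(\cdot,0)$**.

In the second situation, reversing time gives a forward equation for which $t=0$ is the final time. The interior estimate holds up to that time.

Let $(\ast_j)$ be the statement that all tensors of order at most $j$ are bounded in $C^{1/2,1/4}$ on each such cylinder, in terms of the cylinder and $U,m,k,L$. The $C^{10}$ bound gives $(\ast_3)$.

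Assume $(\ast_j)$ with $3\le j<k$. Differentiating (20) gives

$$\begin{aligned}(\partial_t-\alpha_1\Delta)\nabla^{j-2}A_1&=\mathcal O_j,\\(\partial_t-\alpha_2\Delta)\nabla^{j-2}A_2&=\mathcal O_0\cdot\nabla^jA_1+\mathcal O_j,\\(\partial_t-\Delta)\nabla^{j-3}\mathrm{Rm}&=\mathcal O_0\cdot\nabla^jA+\mathcal O_j.\end{aligned}$$

The three unknowns have order $j-1$. Their initial values are bounded in $C^{2,1/2}$ because $j+1\le k$. In coordinates, the lower-order terms of $\Delta$ are controlled by $(\ast_j)$ and the $C^{10}$ bound. So each component satisfies a scalar equation of the above type.

Apply the Schauder estimates to the three lines in order. Each right side is controlled by $(\ast_j)$ and the preceding lines. This proves $(\ast_{j+1})$, and by induction $(\ast_k)$.

Finally, (21) gives $(\partial_t-\alpha\Delta)\nabla^{k-1-r}B=\mathcal O_k$. Since $\alpha<0$, we may apply the Schauder estimate once more without any information on the initial data. This bounds $\nabla^{k+1-r}B$ up to $t=0$. ∎

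### 5.3 The gain cannot hold on an open set

Let $\mathcal D=d\Lambda d$, acting on primitive 3-forms, in dimension six. Let $\mathcal D=d$, acting on 3-forms, in dimension seven. Let $\ell$ be the order of $\mathcal D$. Adding a small form $\mathcal D\gamma$ to $\Phi_0$ preserves all the constraints and the cohomology class.

For a covector $\xi$, let $\mathcal D_\xi$ be the principal symbol of $\mathcal D$, and let $B_\xi$ be the principal symbol of the linearization of $B$.

**Lemma 4.** *In each row of the table, $B_\xi\mathcal D_\xi\ne0$ for every $\xi\neq0$.*

*Proof.* We may take $\xi=e^1$ in an adapted coframe. Write $\chi=\mathcal D_\xi\gamma$.

For $B=du$, take $\gamma=\hat\varphi$. By (4), $\chi=e^1\wedge\iota_{e_1}\varphi$. By (3), $B_\xi\chi=e^1$.

For $B=\eta$, put $\kappa=e^{34}-e^{56}$ and take $\gamma=e^2\wedge\kappa$. Then $\chi=e^1\wedge\kappa$ and $\mathcal J\chi=e^2\wedge\kappa$. So $B_\xi\chi=e^{12}\wedge\kappa\ne0$.

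For $B=\theta$, take $\gamma=\phi$. Then $\chi$ has $(h,w)=(0,-\xi)$, so $B_\xi\chi=-1$.

For $B=\mathrm{Rm}$, the kernel of $B_\xi$ consists of the pairs $(h,w)$ with $h=\xi\otimes v+v\otimes\xi$. It has dimension 14. The image $\xi\wedge\Lambda^3$ of $\mathcal D_\xi$ has dimension 20. ∎

**Lemma 5.** *The set $\mathcal C(U,m)$ is nowhere dense, both in the space of all initial data and in each cohomology class.*

*Proof.* Suppose its closure contains a neighbourhood of $\Phi_0$. Then for some $k\ge5$, the closure contains all data sufficiently $C^k$-close to $\Phi_0$ (in the same class, if a class is fixed).

Let $\xi=dx^1$ in the coordinates of $U$. By Lemma 4, there is a form $\gamma$, compactly supported in $U$ and primitive in dimension six, with $B_\xi\mathcal D_\xi\gamma\ne0$ at the centre of $U$. Put

$$\Phi_\lambda=\Phi_0+\lambda^{-k-1/2}\operatorname{Re}\,\mathcal D\big((i\lambda)^{-\ell}e^{i\lambda x^1}\gamma\big).$$

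As $\lambda\to\infty$, these forms converge to $\Phi_0$ in $C^k$ and stay bounded in $C^{k,1/2}$. For large $\lambda$, each $\Phi_\lambda$ is therefore a $C^\infty$ limit of elements of $\mathcal C(U,m)$. By Lemma 3, $\nabla^{k+1-r}B(\Phi_\lambda)$ is bounded on $\frac12U$, uniformly in $\lambda$.

On the other hand, $\nabla^{k+1-r}B$ is a quasilinear differential operator of order $k+1$ in $\Phi$, and its leading coefficients depend only on the value of $\Phi$. Hence

$$\nabla^{k+1-r}B(\Phi_\lambda)=\lambda^{1/2}\operatorname{Re}\big(i^{k+1}e^{i\lambda x^1}\big)\,\xi^{\otimes(k+1-r)}\otimes B_\xi\mathcal D_\xi\gamma+O(1).$$

The supremum of this over $\frac12U$ tends to infinity, a contradiction. ∎

### 5.4 Proof of Theorems C and D

Let $U$ range over a countable base of coordinate balls, let $m$ range over $\mathbb N$, and use all relevant rows of the table. By Lemma 5, the union of the sets $\mathcal C(U,m)$ is meagre.

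A local solution of (1) or (2) stays closed, because its velocity is exact. Suppose a solution exists near a point as in Theorem C, or near any point in the setting of Theorem D. At that point and at $t=0$, we have $\alpha_1\alpha_2\ne0$ and $\alpha<0$ for one of the rows. By continuity and smoothness, the initial datum lies in some $\mathcal C(U,m)$. This proves Theorem D and the first part of Theorem C.

For the dual Ricci flow, $f=u$ and $f'=1$. If $\min u_0>0$, Theorem A applies with $\mathcal I=(0,\infty)$. If $\min u_0<0$, the first part of Theorem C applies with $\mathcal I=\mathbb R$. The closed set $\{\min u_0=0\}$ has empty interior, as one sees by rescaling $\varphi_0$. ∎

**Remark.** The coflow is often written $\partial_t\psi=\nu(dd^*+d^*d)\psi$, with closedness assumed only at $t=0$. On a closed manifold this gives no additional solutions. Indeed, $d\psi$ then solves a linear forward or backward heat equation with zero initial value. It vanishes by forward uniqueness or by backward uniqueness [LM].

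## References

[BV] L. Bedulli, L. Vezzoni, *The Ricci tensor of SU(3)-manifolds*, J. Geom. Phys. 57 (2007).

[BX] R. Bryant, F. Xu, *Laplacian flow for closed $G_2$-structures: short time behavior*, arXiv:1101.2004.

[CM] G. Catino, C. Mantegazza, *Short-time existence for the Schouten flow*, arXiv:2609.06503.

[CN] D. Crowley, J. Nordström, *New invariants of $G_2$-structures*, Geom. Topol. 19 (2015).

[CS] S. Chiossi, S. Salamon, *The intrinsic torsion of SU(3) and $G_2$ structures*, in Differential Geometry, Valencia 2001, World Scientific, 2002.

[DGK] S. Dwivedi, P. Gianniotis, S. Karigiannis, *Flows of $G_2$-structures, II: Curvature, torsion, symbols, and functionals*, Pure Appl. Math. Q. 21 (2025).

[DP] S. Dwivedi, S. T. Pindiprolu, *Coupled flows in $G_2$ geometry: preservation, existence and stability*, arXiv:2611.24090.

[FP] T. Fei, D. H. Phong, *Symplectic geometric flows*, arXiv:2111.14048.

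[FPPZ1] T. Fei, D. H. Phong, S. Picard, X. Zhang, *Geometric flows for the Type IIA string*, arXiv:2011.03662.

[FPPZ2] T. Fei, D. H. Phong, S. Picard, X. Zhang, *Stability of the Type IIA flow and its applications in symplectic geometry*, arXiv:2112.15580.

[G1] S. Grigorian, *Short-time behaviour of a modified Laplacian coflow of $G_2$-structures*, Adv. Math. 248 (2013).

[G2] S. Grigorian, *Flows of co-closed $G_2$-structures*, arXiv:1811.10505.

[H] N. Hitchin, *The geometry of three-forms in six dimensions*, J. Differential Geom. 55 (2000).

[KMT] S. Karigiannis, B. McKay, M.-P. Tsui, *Soliton solutions for the Laplacian co-flow of some $G_2$-structures with symmetry*, Differential Geom. Appl. 30 (2012).

[LM] J.-L. Lions, B. Malgrange, *Sur l'unicité rétrograde dans les problèmes mixtes paraboliques*, Math. Scand. 8 (1960).

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

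[M] G. Métivier, *Remarks on the well-posedness of the nonlinear Cauchy problem*, Contemp. Math. 368 (2005).

[P] D. H. Phong, *Geometric flows from unified string theories*, arXiv:2304.02533.

[T] M. Taylor, *Partial Differential Equations III*, Springer.
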